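# On the Sample–Memory Curve of Uniformity Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many samples a machine with $S$ states needs in order to test whether a distribution over $[n]$ is uniform or $\varepsilon$-far from uniform. The machine reads each sample once, may use private randomness, and may change its update rule with time. For every $S$ between polylogarithmic and polynomial in $n/\varepsilon$, the answer is
$$\frac{n}{\varepsilon^2}+\frac{n^{3/2}}{\varepsilon^3S}+\min\Big\{\frac n{\varepsilon^4},\ \frac{n^{7/5}}{\varepsilon^{12/5}S^{2/5}}\Big\},$$
up to a factor $(n/\varepsilon)^{o(1)}$. Only the first term was previously known to be necessary. In particular, with $o(\log(n/\varepsilon))$ bits of memory the sample complexity is $(\sqrt n/\varepsilon)^{3+o(1)}$. With public randomness the curve becomes $n/\varepsilon^2+n/(\varepsilon^3S)$. The lower bound rests on a cube-root inequality for Markov chains, which shows that a small machine can accumulate information in only a few directions.

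## 1. Introduction

Uniformity testing is well understood when only one resource is limited. With unlimited memory it takes $\Theta(\sqrt n/\varepsilon^2)$ samples. With unlimited samples, Berg, Ordentlich and Shayevitz (2022) showed that a time-invariant machine needs between $\Omega(n+1/\varepsilon)$ and $O(n\log n/\varepsilon)$ states. They argued that a small memory should be measured in states, since a constant factor in bits is a polynomial factor in states. They left the trade-off between memory and samples open.

We find this trade-off, at the resolution of states, in the one-pass streaming model. Let $X_1,\dots,X_T$ be i.i.d. from $p$, and let $u$ be the uniform distribution on $[n]$. An *$S$-state machine* has a possibly random initial state $M_0\in[S]$ and evolves as
$$M_t\sim f_t(\,\cdot\mid M_{t-1},X_t),\qquad t=1,\dots,T,$$
where each $f_t$ is an arbitrary Markov kernel. It then outputs a decision $d(M_T)$. This is a randomized read-once branching program of width $S$. The machine is a *tester* if it accepts with probability at least $2/3$ when $p=u$, and at most $1/3$ whenever $d_{\mathsf{TV}}(p,u)>\varepsilon$. Let $T^*(n,\varepsilon,S)$ be the least $T$ for which an $S$-state tester exists. Put $N=n/\varepsilon$ and
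$$F(S)=\frac{n}{\varepsilon^2}+\frac{n^{3/2}}{\varepsilon^3S}+\min\Big\{\frac n{\varepsilon^4},\ \frac{n^{7/5}}{\varepsilon^{12/5}S^{2/5}}\Big\}.$$

The following theorems hold for all $n\ge2$ and $0<\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ and $C$ are absolute constants.

**Theorem 1.** If $S\ge C\log^3N$, then $T^*(n,\varepsilon,S)\le F(S)\cdot N^{C/\log\log N}$.

**Theorem 2.** For every $S\geq 2$, $\;T^*(n,\varepsilon,S)\ge F(S)/\log^C(NS)$.

The bounds match up to $N^{o(1)}$ for all memory sizes from $3\log_2\log N+O(1)$ bits to $N^{o(1)}$ bits. For $\varepsilon\ge n^{-1/6}$ the curve has four regimes.

| States | Samples, up to $N^{o(1)}$ |
|---|---|
| $S\le\varepsilon\sqrt n$ | $n^{3/2}/(\varepsilon^3S)$ |
| $\varepsilon\sqrt n\le S\le n\varepsilon^4$ | $n/\varepsilon^4$ |
| $n\varepsilon^4\le S\le n/\varepsilon$ | $n^{7/5}/(\varepsilon^{12/5}S^{2/5})$ |
| $S\ge n/\varepsilon$ | $n/\varepsilon^2$ |

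For smaller $\varepsilon$ the plateau disappears, and the first and third regimes meet at $S=n^{1/6}/\varepsilon$. Two consequences are worth stating. For constant $\varepsilon$ the curve is $n+n^{3/2}/S$. For polynomially small $\varepsilon$, the familiar rate $n/\varepsilon^2$ is attainable, up to $N^{o(1)}$, exactly when $S\ge N^{1-o(1)}$.

A *public-coin* machine may also consult a random string, independent of the samples, at all times and at no memory cost.

**Theorem 3.** For public-coin machines, Theorems 1 and 2 hold with $F(S)$ replaced by $n/\varepsilon^2+n/(\varepsilon^3S)$.

With very little memory, private randomness therefore costs a factor of $\sqrt n$ in samples. Our lower bounds also apply to time-invariant machines stopped at time $T$. Our testers use both the time index and randomization, so we make no claim about the optimal time-invariant or deterministic machine.

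## 2. Related work

Finite-memory testing goes back to Cover (1969) for time-varying machines, and to Hellman and Cover (1970) for time-invariant ones. The survey of Berg, Ordentlich and Shayevitz (2024) singles out the determination of complete sample–memory curves as a difficult general problem.

Paninski (2008) established the unconstrained sample complexity of uniformity testing. For $m$ bits of memory, Diakonikolas, Gouleakis, Kane and Rao (2019) proved the lower bound $\Omega(n/(m\varepsilon^2))$, which is our first term, and a stronger bound for polynomially many bits. Canonne and Yang (2024) gave simpler testers, including one with $O(\log N)$ bits and $\tilde O(n/\varepsilon^2)$ samples. Li and Lyu (2025) extended the lower bound to several passes. These results measure memory in bits up to a constant factor, and the algorithms assume at least $\log n$ bits. The entire table above lies within that constant factor.

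The case $n=2$ is the coin problem (Brody and Verbin, 2010; Braverman, Garg and Woodruff, 2020). Braverman, Garg and Zamir (2021) showed that bias $T^{-1/3}$ is the threshold between logarithmic and polynomial width. We borrow their idea of a recursive majority that keeps no stack. Our cube-root inequality adapts the second-moment and spread potentials that Paterson, Peres, Thorup, Winkler and Zwick (2009) used for the maximum overhang problem.

Acharya, Canonne and Tyagi (2020) separated public from private coins when each sample is compressed separately, by choosing the perturbation after seeing the protocol. Berg et al. (2022) similarly choose it in the kernel of a matrix determined by the machine. We follow this general plan. The difficulty is that a machine running for $T$ steps has $TS\gg n$ states in total, so the relevant kernel can be trivial.

## 3. Preliminaries

### 3.1 Notations

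Logarithms are natural, and $\operatorname{avg}$ is the arithmetic mean. The letters $c,C$ denote positive absolute constants. The constant $\varepsilon_0$ is chosen last, so $N$ is as large as we need. We write $\varphi(r)=r\log r-r+1$ and use the elementary bounds
$$(r-1)^2\le2\tau\varphi(r)\ \ (0\le r\le\tau,\ \tau\ge1),\qquad r-1\le3\varphi(r)\ \ (r\ge2),\qquad r\le\frac{4\varphi(r)}{\log\tau}\ \ (r\ge\tau\ge4).\tag{1}$$

### 3.2 Coins and signed samples

A *coin* is a machine with output $\pm1$, and its *bias* is its expected output. Each flip of a coin uses fresh samples.

Given $\lambda\le1/2$, a machine can turn $X_t$ into a *signed sample* without using memory. The signed sample is $(X_t,+1)$ with probability $\lambda$, is $(U,-1)$ with probability $\lambda$ for a fresh $U\sim u$, and is blank otherwise. Symbol $i$ then appears with probability $q_i=\lambda(p_i+1/n)$. Given that it appears, its sign has mean
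$$\rho_i=\frac{np_i-1}{np_i+1}.$$
Under $u$, all $\rho_i$ vanish. If $d_{\mathsf{TV}}(p,u)>\varepsilon$, then $\operatorname{avg}_i|\rho_i|\ge\frac12\operatorname{avg}_i(1-np_i)_+>\varepsilon/2$.

Let $\phi_\alpha$ be the fraction of symbols with $|\rho_i|\ge\alpha$. Call $\alpha=2^j\varepsilon/4\le1$, for $j\ge0$, a *scale*. Since $\operatorname{avg}_i|\rho_i|\le\varepsilon/4+\sum_\alpha2\alpha\phi_\alpha$, every $\varepsilon$-far $p$ has a scale with
$$\alpha\phi_\alpha\ge c\varepsilon/\log N.\tag{2}$$

## 4. Upper Bound

The tester amplifies each $\rho_i$, squares the result, and then amplifies the average of the squares. Both amplifications use the following random walk.

**Definition.** Given coins $C_{r,y}$ for $(r,y)\in[b^2]\times[b]$, the coin $\mathsf{WALK}$ draws $Z_0$ uniformly from $\{-3b,\dots,3b\}$. In round $r=1,\dots,b^2$, if $|Z_{r-1}|<3b$, it flips $C_{r,y}$ with $y\equiv Z_{r-1}\pmod b$ and adds the outcome to its position. Otherwise it stays put. It outputs a sign with mean $Z_{b^2}/(3b)$.

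Suppose each $C_{r,y}$ uses $t$ samples and $W$ states. There are two implementations.

- The *parallel* one remembers the position during each flip. It uses $b^2t$ samples and at most $7bW$ states.
- The *serial* one splits each round into one time slot per position. In the slot of position $z$, the machine flips only if it is at $z$ and has not yet moved in this round. The time index then identifies the position during a flip. This uses at most $6b^3t$ samples and $W+14b$ states.

**Lemma 4.** Let $x_{r,y}$ be the bias of $C_{r,y}$. If all $x_{r,y}$ equal $x$, the bias of $\mathsf{WALK}$ is an odd function of $x$. If all $x_{r,y}\ge0$, it is at least $c_0\operatorname{avg}_{r,y}\min\{1,bx_{r,y}\}$, where $c_0=1/224$.

*Proof.* The first claim follows by reflection. For the second, two walks with the same start have equal parity until one of them stops, so they can be coupled without crossing. Lowering the biases thus lowers the output bias. We lower them to $x'_{r,y}=\frac12\min\{x_{r,y},1/b\}$.

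Let $P'$ and $P_0$ be the laws of the path with biases $x'$ and with biases $0$. Let $G\in[0,1]$ be $2/b$ times the sum of $x'$ over the coins that the path flips. The output bias under $P'$ is $\mathbb E'G/6$. By the chain rule and $-\frac12\log(1-x'^2)\le x'/(2b)$, we have $D(P_0\|P')\le\mathbb E_0G/4$. Hence
$$\big|\sqrt{\mathbb E_0G}-\sqrt{\mathbb E'G}\big|\le\big\|\sqrt{P_0}-\sqrt{P'}\big\|_2\le\sqrt{D(P_0\|P')}\le\tfrac12\sqrt{\mathbb E_0G},$$
and so $\mathbb E'G\ge\mathbb E_0G/4$.

For $y\in[b]$, time reversal shows that $P_0(Z_{r-1}=y)$ equals $1/(6b+1)$ times the probability that a simple random walk from $y$ stays in $(-3b,3b)$ for $r-1$ steps. The latter is at least $3/4$ by Kolmogorov's inequality. Therefore $\mathbb E_0G\ge\frac3{28}\operatorname{avg}\min\{1,bx_{r,y}\}$. ∎

Nesting $D$ levels of $\mathsf{WALK}$ gives an *amplifier of gain* $K=b^D$, with $K^3$ input coins. By Lemma 4 and the concavity of $\min\{1,\cdot\}$, nonnegative input biases $x_j$ give output bias at least
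$$c_0^D\operatorname{avg}_j\min\{1,Kx_j\}.\tag{3}$$

When no amplification is needed before squaring, we square by waiting for a collision. The next lemma is proved in Appendix A.

**Lemma 5.** Let $\mathcal G\subseteq[n]$ have size $m$, and let $1\le R\le\sqrt m$ be an integer. There is a coin with $2R+3$ states and at most $8n\sqrt m/R$ samples whose bias is $0$ under $u$ and at least $\frac1{512}\operatorname{avg}_{i\in\mathcal G}\rho_i^2$ under every $p$.

### 4.1 Proof of Theorem 1

Write $A\preceq B$ for $A\le B\cdot N^{O(1/\log\log N)}$. Set
$$b=\lceil c_0^{-2}\log N\rceil,\qquad S_0=\min\Big\{N,\Big(\frac{S}{C\log^3N}\Big)^{1/(1+2/\log b)}\Big\},\qquad\kappa=\max\{n^{-1/6},(S_0/N)^{1/5}\}.$$
Then $1\le S_0\le N$ and $\min\{S,N\}\preceq S_0$. Since $F(N)\le3n/\varepsilon^2$, it follows that $F(S_0)\preceq F(S)$.

Fix a scale $\alpha$ and let $\kappa_\alpha=\max\{\kappa,\alpha\}\le 1$. Let $K_0,K_1,K_2$ be the smallest powers of $b$ that are at least $\kappa_\alpha/\alpha$, $\kappa_\alpha^{-2}$ and $4\alpha/\varepsilon$, respectively. Then $K=K_0K_1K_2\preceq1/(\varepsilon\kappa_\alpha)$. The total number of levels is $D=\log_bK=O(\log N/\log\log N)$, so $C^D\preceq1$.

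Let $m=\lceil n/K_1^3\rceil\le2n\kappa_\alpha^6$. Cut the periodic sequence $1,\dots,n,1,\dots$ into $K_1^3$ consecutive groups of $m$ symbols. Every symbol occurs in at least $mK_1^3/(2n)$ groups. We build one coin for each group $\mathcal G$, and choose a number $w\in[1,\min\{K,S_0\}]$.

*Case $\alpha<\kappa$.* Choose $i\in\mathcal G$ uniformly and store it. Consider the three-state coin that reads $n$ signed samples with $\lambda=1/2$ and returns the sign of the first occurrence of $i$, or a fair sign if there is none. Its bias is $\rho_i$ times a number in $[1/3,1]$. Amplify this coin with gain $K_0$, flip the amplified coin twice, and output the product.

Set $w=\min\{K,S_0/(n\kappa^6)\}$. The second entry equals $S_0$ if $\kappa=n^{-1/6}$ and $1/(\varepsilon\kappa)$ otherwise, so $w\ge1$.

*Case $\alpha\ge\kappa$.* Here $K_0=1$. Set $w=\min\{K,S_0\}$ and use Lemma 5 with $R=\lfloor\min\{\sqrt m,S_0/w\}\rfloor$.

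In both cases the group coin has bias $0$ under $u$, and bias $\succeq\operatorname{avg}_{i\in\mathcal G}\min\{1,K_0^2\rho_i^2\}$ under every $p$. Feed the $K_1^3$ group coins to an amplifier of gain $K_1$. Since $K_1K_0^2\ge\alpha^{-2}$, (3) and concavity show that the result has bias $\succeq\phi_\alpha$. Amplify this coin with gain $K_2$. The final coin has bias $0$ under $u$, nonnegative bias under every $p$, and bias $\succeq1$ when (2) holds.

**Resources.** Implement $\lfloor\log_bw\rfloor$ of the $D$ levels in parallel and the others serially. The levels multiply the number of samples by a factor $\preceq K^3/w$.

In the first case, the number of samples is
$$\preceq\frac{nK^3}w\preceq\frac n{\varepsilon^2\kappa^2}+\frac{n^{3/2}}{\varepsilon^3S_0}.$$
In the second case, it is
$$\preceq\Big(n+\frac{n\sqrt m\,w}{S_0}\Big)\frac{K^3}w\preceq nK^2+\frac{n\sqrt m\,K^3}{S_0}\preceq\frac n{\varepsilon^2\alpha^2}+\frac{n^{3/2}}{\varepsilon^3S_0}.$$
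Since $\kappa_\alpha\ge\max\{\varepsilon/4,(S_0/N)^{1/5}\}$, both bounds are $\preceq F(S_0)$.

The parallel levels multiply the number of states by at most $w\,7^{\log_bw}\le wS_0^{2/\log b}$. The serial levels add $O(bD)$ states before this multiplication. We have $wm\le2S_0$ in the first case and $wR\le S_0$ in the second. Each scale therefore uses $O(S_0^{1+2/\log b}\log^2N)$ states.

Now choose one of the $O(\log N)$ scales at random and store it. By (2), this gives a coin with bias $0$ under $u$ and bias $\succeq1$ under every $\varepsilon$-far $p$. Each further serial level multiplies a bias below $1/b$ by at least $c_0b\ge\sqrt b$, and maps any larger bias to at least $c_0$. We can thus raise the bias to $c_0$ at the cost of a factor $\preceq1$ in samples and $O(\log^2N)$ extra states. Counting the outcomes of a constant number of flips gives a tester. It has $O(S_0^{1+2/\log b}\log^3N)$ states, which is at most $S$ if $C$ is large. ∎

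### 4.2 Proof of the upper bound in Theorem 3

At every scale, use the construction of the first case with $\kappa_\alpha=1$. Then $K_1=1$, there is one group $[n]$, and $K\preceq1/\varepsilon$. Read the index $i$ from the public string, afresh for each flip of the group coin, so that it need not be stored. With $w=\min\{K,S_0\}$, the number of samples is $\preceq n/\varepsilon^2+n/(\varepsilon^3S_0)$. The rest of the proof is unchanged. ∎

## 5. Lower Bound

For $\theta\perp\mathbf 1$ with $\|\theta\|_\infty\le1$, let $p^\theta=(\mathbf 1+\theta)/n$, and let $\mathbb E_\theta$ denote expectation under $p^\theta$. Thus $\mathbb E_0$ refers to the uniform distribution.

We *smooth* the tester: at each step, with probability $1/(100T)$, it jumps to a uniformly random state. Every transition then has probability at least $\eta=1/(100TS)$, whatever the sample. The acceptance probabilities under $u$ and under any $\varepsilon$-far $p$ still differ by at least $0.3$. When we pad a tester with idle steps, we do so before smoothing.

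### 5.1 A cube-root inequality

Throughout this subsection, a sum over $(t,s)$ runs over all times and all states, with no probability weights other than those shown.

**Lemma 6.** Let $Z_0,\dots,Z_B$ be a finite Markov chain, not necessarily homogeneous. Let $e_t=e_t(Z_{t-1},Z_t)$ satisfy $\mathbb E[e_t\mid Z_{t-1}]=0$ and $|e_t|\le D$, and put
$$\Gamma=\sum_{t,s}\mathbb E\big[|e_t|^3\mid Z_{t-1}=s\big].$$
If an event $\mathcal E$ is determined by $Z_B$ and has probability $e^{-\ell}>0$, then
$$\Big|\mathbb E\Big[\sum_te_t\,\Big|\,\mathcal E\Big]\Big|\le3\Gamma^{1/3}\ell^{2/3}+3D\ell.$$

*Proof.* Let $h_t(s)=\Pr(\mathcal E\mid Z_t=s)$ and $r_t=h_t(Z_t)/h_{t-1}(Z_{t-1})$. Conditioned on $\mathcal E$, the chain is Markov, with transition probabilities multiplied by $r_t$. Let $\nu_{t,s}=\Pr(Z_{t-1}=s\mid\mathcal E)$, and let $\mathbb E_{t,s}$ be the original expectation given $Z_{t-1}=s$.

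Under the conditioned law, $U_t=\log h_t(Z_t)$ has drift $\mathbb E_{t,s}[r_t\log r_t]=\mathbb E_{t,s}\varphi(r_t)\ge0$, and $U_B=0$. By Jensen's inequality, $\mathbb E[-U_0\mid\mathcal E]\le\ell$. Hence
$$\sum_{t,s}\nu_{t,s}\,\mathbb E_{t,s}\varphi(r_t)\le\ell.\tag{4}$$

Run two independent conditioned copies, advancing the first and then the second at each time. A step of the first copy increases $|U-U'|$ by at least
$$\operatorname{sgn}(U_{t-1}-U'_{t-1})\log r_t+\mathbb 1\{Z_{t-1}=Z'_{t-1}\}\,|\log r_t|,$$
where $\operatorname{sgn}0=0$. A step of the second copy increases it by at least the analogous sign term. By (4), the sign terms have total expectation at least $-2\ell$. Since $|U_B-U_B'|=0$, we obtain $\sum\nu_{t,s}^2\,\mathbb E_{t,s}[r_t|\log r_t|]\le2\ell$. Using $\mathbb E_{t,s}|r_t-1|=2\mathbb E_{t,s}(r_t-1)_+$ and $(r-1)_+\le r|\log r|$, this gives
$$\sum_{t,s}\nu_{t,s}^2\,\mathbb E_{t,s}|r_t-1|\le4\ell.\tag{5}$$

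The quantity to be bounded is $\sum\nu_{t,s}\mathbb E_{t,s}[e_t(r_t-1)]$. By (1) and (4), transitions with $r_t>2$ contribute at most $3D\ell$. For the others, write
$$\nu\,|e|\,|r-1|=|e|\cdot\big(\nu^2|r-1|\big)^{1/3}\cdot\big(\nu(r-1)^2\big)^{1/3}.$$
Hölder's inequality, together with (1), (4) and (5), bounds their contribution by $(\Gamma\cdot4\ell\cdot4\ell)^{1/3}$. ∎

**Corollary 7.** Consider chains of length $B$ on $S$ states, with a common initial law and positive kernels $\mathbf P_t^\lambda$ that are affine in $\lambda\in[0,1]$. Let $e_t=\partial_\lambda\log\mathbf P_t^\lambda$. Suppose that, for all $\lambda$, $t$ and current states, $|e_t|\le D$ and the conditional second and third absolute moments of $e_t$ are at most $v$ and $\gamma$. Then the final laws for $\lambda=0$ and $\lambda=1$ are within total variation distance
$$\min\big\{\sqrt{Bv},\ 3(BS\gamma)^{1/3}+3D\big\}.$$

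*Proof.* The derivative of $\Pr(\mathcal E)$ in $\lambda$ is $\mathbb E[\mathbb 1_{\mathcal E}\sum_te_t]$. Apply Cauchy–Schwarz or Lemma 6, noting that $e^{-\ell}\max\{\ell,\ell^{2/3}\}\le1$. ∎

### 5.2 Proof of the public-coin bound

We use Paninski's prior and bound its posterior means as in Diakonikolas et al. (2019). Let $a=4\varepsilon$, and let $\theta_{2i}=-\theta_{2i-1}=az_i$ for independent uniform signs $z_i$, with $\theta_n=0$ if $n$ is odd. Every such $p^\theta$ is $\varepsilon$-far. Fix a value of the public string for which the smoothed machine separates $u$ from this mixture by at least $0.3$.

Let $\bar z$ and $\bar\theta$ be the posterior means given $M_t=s$. The posterior has divergence at most $\log(1/\eta)$ from the product prior, so $\sum_i\bar z_i^2\le2\log(1/\eta)$. Given $M_t=s$, the next sample has law $p^{\bar\theta}$. The state therefore has the same marginal laws as in the Markov chain that draws its next sample from $p^{\bar\theta}$.

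Interpolate by drawing from $p^{\lambda\bar\theta}$ instead. Then $e_t$ is a conditional mean of $\bar\theta_X/(1+\lambda\bar\theta_X)$. So $|e_t|\le2a$, and by Jensen's inequality its $j$th absolute moment is at most $Ca^j\log(1/\eta)/n$ for $j=2,3$. We may assume $T\le N^3$, and Corollary 7 gives
$$T\ge\frac c{\log(NS)}\Big(\frac n{\varepsilon^2}+\frac n{\varepsilon^3S}\Big).\tag{6}$$
This completes Theorem 3. It also proves Theorem 2 for $S\ge N$, where $F(S)\le3n/\varepsilon^2$. ∎

### 5.3 Perturbations adapted to the machine

From now on $S\le N$ and $T\le F(S)\le3N^3$, and all padded lengths are at most $N^4$. Let $\Lambda=C\log N$, with $C$ large enough that $\Lambda\ge\log(1/\eta)$. Write $A\gtrsim B$ for $A\ge B/\Lambda^{O(1)}$. Let $\Pi_V$ denote orthogonal projection onto $V$. The next lemma is proved in Appendix B.

**Lemma 8.** There is an absolute constant $C_1$ for which the following holds, with $a=C_1\varepsilon$. Let $V\perp\mathbf 1$ be a subspace with $\dim V\ge n/4$, and let $\mathcal W$ be a finite set of vectors with $2\log(4|\mathcal W|)\le\Lambda$. Then some $\theta\in V$ satisfies $\|\theta\|_\infty\le a$, $d_{\mathsf{TV}}(p^\theta,u)>\varepsilon$, and
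$$|\langle\theta,x\rangle|\le a\sqrt\Lambda\,\|\Pi_Vx\|_2\quad\text{for all }x\in\mathcal W.\tag{7}$$

Our sets $\mathcal W$ will have size $O(T^2S^2)$, so the size condition holds when the constant in $\Lambda$ is large.

Fix $L\le n$. A *window* consists of times $t_0<t_1\le t_0+L$ and a starting state $M_{t_0}=s$, on which we condition. Let $\mu_t^\theta$ be the law of $M_t$ in the window. For a function $g$ of $M_{t_1}$, let $G_t(j)=\mathbb E_0[g\mid M_t=j]$. Define $\nabla_tg(j)\in\mathbb R^n$ by
$$\nabla_tg(j)_i=\tfrac1n\big(\mathbb E_0[g\mid M_t=j,X_{t+1}=i]-G_t(j)\big).$$
This vector does not depend on $t_0$ or $s$. Telescoping $G_t(M_t)$ over $t_0\le t<t_1$ gives
$$\mathbb E_\theta g-\mathbb E_0g=\sum_{t,j}\mu_t^\theta(j)\langle\theta,\nabla_tg(j)\rangle=\langle\theta,\operatorname{Lin}g\rangle+\operatorname{Rem}g,\tag{8}$$
where
$$\operatorname{Lin}g=\sum_t\mathbb E_0\nabla_tg(M_t),\qquad\operatorname{Rem}g=\sum_{t,j}(\mu_t^\theta-\mu_t^0)(j)\,\langle\theta,\nabla_tg(j)\rangle.$$
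Both are linear in $g$. Orthogonality of martingale increments gives
$$\sum_t\mathbb E_0\|\nabla_tg(M_t)\|_2^2\le\mathbb E_0g^2/n.\tag{9}$$

Set $\tau=4\sqrt{n/L}$ and $\omega=20a\Lambda/\log\tau\le15a\Lambda$. The next lemma is proved in Appendix C.

**Lemma 9.** In every window, $\|\operatorname{Lin}\mathbb 1_j\|_2\le6\Lambda\mu_{t_1}^0(j)$ for all $j$. Moreover, there is a set $\mathcal W_0$ of at most $2T^2S^2$ vectors with the following property. If $\omega\le1/2$, $\theta\perp\mathbf 1$, $\|\theta\|_\infty\le a$, and $|\langle\theta,x\rangle|\le a\sqrt\Lambda\|x\|_2$ on $\mathcal W_0$, then for all windows, $g$, $t$ and $j$:

- (a) $\sum_t\mathbb E_0|\langle\theta,\nabla_tg(M_t)\rangle|\le\frac\omega2\,\mathbb E_0|g|$;
- (b) $|\mu_t^\theta(j)-\mu_t^0(j)|\le\min\big\{\omega\mu_t^0(j),\ 2a\sqrt{\Lambda L\mu_t^0(j)/n}\big\}$;
- (c) $|\operatorname{Rem}g|\le\frac{\omega^2}2\,\mathbb E_0|g|$.

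### 5.4 Proof of the third term, and of the second term for $\varepsilon<n^{-1/6}$

If $\varepsilon>\Lambda^{-3}$, the third term of $F$ is at most $\Lambda^6n/\varepsilon^2$, and (6) suffices for it. If $\varepsilon<n^{-1/6}$, then $\Lambda=O(\log(1/\varepsilon))$, so $\varepsilon\le\Lambda^{-3}$. We therefore assume $\varepsilon\le\Lambda^{-3}$ in this subsection. By (6), $T\ge n$.

Pad and split the samples into $B\le2T/n$ blocks of length $L=n$, so that $\omega\le1/10$. Let $Z_k=M_{kn}$. Under $u$, let $\pi_k$ be the law of $Z_k$ and $\mathbf P_k$ the kernel of block $k$. Using the window of block $k$ started at $s$, define
$$y_k(s,s')=\frac{\operatorname{Lin}\mathbb 1_{s'}}{\mathbf P_k(s,s')},\qquad Y_k(s)=\mathbb E_0\Big[\sum_{l\le k}y_l(Z_{l-1},Z_l)\,\Big|\,Z_k=s\Big].$$
The $y_k$ have conditional mean zero, and $\|y_k\|_2\le6\Lambda$ by Lemma 9. The vector $Y_k(s)$ is the score of the state, that is, its first-order information about $\theta$. The following direct-sum lemma shows that large scores occupy few directions.

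**Lemma 10.** Let $\sigma_0=1+(BS/n)^{1/3}$ and $\sigma=60\Lambda^2\sigma_0$. There is a subspace $V\perp\mathbf 1$ with $\dim V\ge n/4$ such that $\|\Pi_VY_k(s)\|_2\le\sigma$ for all $k$ and $s$.

*Proof.* Start with $V=\mathbf 1^\perp$. While some $\Pi_VY_k(s)$ has norm above $\sigma$, let $v$ be its unit direction and replace $V$ by $V\cap v^\perp$. The removed directions are orthonormal.

For each of them, apply Lemma 6 to $e_l=\langle v,y_l\rangle$ and the event $\{Z_k=s\}$, whose probability is at least $e^{-\Lambda}$. We get $\sigma\le3\Gamma_v^{1/3}\Lambda^{2/3}+18\Lambda^2$, where
$$\Gamma_v=\sum_{l\le B}\sum_j\mathbb E_0\big[|\langle v,y_l\rangle|^3\mid Z_{l-1}=j\big].$$
Hence $\Gamma_v\ge\sigma^3/(6^3\Lambda^2)$. On the other hand, $\sum_v|\langle v,y\rangle|^3\le\|y\|_2^3$, so $\sum_v\Gamma_v\le BS(6\Lambda)^3$. The number of removed directions is at most $6^6BS\Lambda^5/\sigma^3<n/4$. Thus $\dim V>3n/4-1\ge n/4$. ∎

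Apply Lemma 8 to this $V$, with $\mathcal W$ consisting of $\mathcal W_0$ and all the $Y_k(s)$. Then $A_k(s)=\langle\theta,Y_k(s)\rangle$ satisfies
$$|A_k(s)|\le\bar A:=a\sqrt\Lambda\,\sigma=O(\varepsilon\Lambda^{5/2}\sigma_0).$$

Suppose first that $\bar A>1/10$. Since $\varepsilon\le\Lambda^{-3}$, we have $\sigma_0\ge2$ and $BS/n\gtrsim\varepsilon^{-3}$. So $T\gtrsim n^2/(\varepsilon^3S)$, which exceeds the second term of $F$. Its geometric mean with $T\gtrsim n/\varepsilon^2$, with weights $2/5$ and $3/5$, gives $T\gtrsim n^{7/5}/(\varepsilon^{12/5}S^{2/5})$.

Now suppose that $\bar A\le1/10$, and put $\zeta_k=\langle\theta,y_k\rangle$. By Lemma 9, the block kernel under $p^\theta$ is $\mathbf P_k\cdot(1+\zeta_k+r_k)$, where $|\zeta_k|\le\omega/2$ and $|r_k|\le\omega^2/2$. Consider the auxiliary stochastic kernel
$$\widetilde{\mathbf P}_k(s,s')=\mathbf P_k(s,s')\Big(1+\frac{\zeta_k(s,s')}{1+A_{k-1}(s)}\Big).$$
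The Markov property gives $A_k(Z_k)=\mathbb E_0[A_{k-1}(Z_{k-1})+\zeta_k\mid Z_k]$, and $A_0=0$. By induction, the auxiliary chain has marginals exactly $\pi_k(1+A_k)$. Its final law is therefore within total variation distance $0.05$ of $\pi_B$, however many blocks there are.

The true and auxiliary kernels differ entrywise by at most $\omega(\bar A+\omega)\mathbf P_k$, and both are at least $\mathbf P_k/2$. Apply Corollary 7 to their linear interpolation, with
$$D=2\omega(\bar A+\omega)=O(\varepsilon^2\Lambda^{7/2}\sigma_0),\qquad v=D^2,\qquad\gamma=D^3.$$
Their final laws must be at distance at least $0.25$, so
$$B\varepsilon^4\sigma_0^2\gtrsim1\qquad\text{and}\qquad BS\varepsilon^6\sigma_0^3\gtrsim1.$$
Substituting $\sigma_0=1+(BS/n)^{1/3}$ and $B\le2T/n$, these become
$$T\gtrsim\min\Big\{\frac n{\varepsilon^4},\frac{n^{7/5}}{\varepsilon^{12/5}S^{2/5}}\Big\}\qquad\text{and}\qquad TS\gtrsim\min\Big\{\frac n{\varepsilon^6},\frac{n^{3/2}}{\varepsilon^3}\Big\}.$$
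The first inequality is the third term of $F$. The second gives the second term when $\varepsilon<n^{-1/6}$. ∎

### 5.5 Proof of the second term for $\varepsilon\ge n^{-1/6}$

We may assume $S\le n/4$, since otherwise the second term is at most $4n/\varepsilon^2$. Set
$$B=\Big\lfloor\frac n{4S}\Big\rfloor,\qquad L=\Big\lfloor\frac{c_2\sqrt n}{\varepsilon^3\Lambda^2}\Big\rfloor,$$
where $c_2$ is a small constant. Here $\Lambda=O(\log n)$ and $1\le L\le n$. It suffices to rule out $T\le BL$, so we pad to $T=BL$.

We first check that $\omega\le1/2$. If $\varepsilon\ge n^{-1/12}$, then $\tau\ge n^{1/8}$ and $\omega=O(\varepsilon)$. Otherwise $\omega=O(\varepsilon\log(1/\varepsilon))$.

Let $h_t(s)$ be the acceptance probability under $u$ given $M_t=s$. For $0\le k<B$, consider the window from time $kL$ to $(k+1)L$ started at $s$, and define
$$g_{k,s}=h_{(k+1)L}(M_{(k+1)L})-h_{kL}(s).$$
Let $\delta=100\omega^2$, and let $\psi$ clip its argument to $[-\delta,\delta]$. Let $V$ be the orthogonal complement of $\mathbf 1$ and the $BS\le n/4$ vectors $\operatorname{Lin}g_{k,s}$. Apply Lemma 8 with $\mathcal W$ consisting of $\mathcal W_0$ and all the vectors $\nabla_t\psi(g_{k,s})(j)$.

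Since $\mathbb E_0g_{k,s}=0$ and $\theta\in V$, the drift $\Delta_k(s)=\mathbb E_\theta g_{k,s}$ equals $\operatorname{Rem}g_{k,s}$. Let $\pi_k^\theta$ be the law of $M_{kL}$ under $p^\theta$. The difference in acceptance probabilities is at most
$$\mathcal D=\sum_{k,s}\pi_k^\theta(s)\,|\Delta_k(s)|.$$
We will show that $\mathcal D<0.3$.

**Step 1: the drift in one window.** Write $g=g_{k,s}$, and let $Q_k(s)=\mathbb E_0g^2$ and $Q_k'(s)=\mathbb E_0\psi(g)^2$. Call a state $j$ at time $t$ *near* if $|h_t(j)-h_{kL}(s)|\le\delta$, and *far* otherwise. Let $\bar S_k(s)$ be the number of near states, averaged over $kL\le t<(k+1)L$. We split $\operatorname{Rem}g$ into three parts.

1. Since $|g-\psi(g)|\le g^2/\delta$, Lemma 9(c) gives $|\operatorname{Rem}(g-\psi(g))|\le\omega^2Q_k(s)/(2\delta)$.

2. Consider the terms of $\operatorname{Rem}\psi(g)$ at far states. By Doob's inequality, the chain under $u$ visits a far state with probability at most $Q_k(s)/\delta^2$. Use the first bound in Lemma 9(b), and apply Lemma 9(a) to the window starting at the first such visit. These terms total at most $\omega\cdot(Q_k(s)/\delta^2)\cdot\omega\delta/2$.

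3. For the terms of $\operatorname{Rem}\psi(g)$ at near states, use (7) and the second bound in Lemma 9(b). By Cauchy–Schwarz and (9), they total at most
$$2a^2\Lambda\sqrt{L/n}\sum_{(t,j)\text{ near}}\sqrt{\mu_t^0(j)}\,\|\nabla_t\psi(g)(j)\|_2\le2a^2\Lambda\frac Ln\sqrt{\bar S_k(s)Q_k'(s)}.$$

Together,
$$|\Delta_k(s)|\le\frac{\omega^2}\delta Q_k(s)+2a^2\Lambda\frac Ln\sqrt{\bar S_k(s)Q_k'(s)}.\tag{10}$$
By Lemma 9(b), $Q_k(s)\le2\mathbb E_\theta g^2$ and $Q_k'(s)\le2\mathbb E_\theta\psi(g)^2$.

**Step 2: two potentials.** Run the whole chain under $p^\theta$, and let $H_k=h_{kL}(M_{kL})\in[0,1]$. Telescoping $H_k^2$ gives $\sum_k\mathbb E_\theta(H_{k+1}-H_k)^2\le1+2\mathcal D$. Hence
$$\sum_{k,s}\pi_k^\theta(s)Q_k(s)\le2(1+2\mathcal D).\tag{11}$$

Next, let $\Phi(x)=x^2/(4\delta)$ for $|x|\le2\delta$, and $\Phi(x)=|x|-\delta$ otherwise. This function is convex, with $|\Phi'|\le1$, and
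$$\Phi(x+y)-\Phi(x)-\Phi'(x)y\ge\mathbb 1\{|x|\le\delta\}\,\frac{\psi(y)^2}{4\delta}.$$
Take an independent copy $H'$ and telescope $\Phi(H-H')\in[0,1]$, advancing $H$ and then $H'$ in each block. The linear terms have total expectation at least $-2\mathcal D$. With $m_k(s)=\Pr(|H_k'-h_{kL}(s)|\le\delta)$, we obtain
$$\sum_{k,s}\pi_k^\theta(s)\,m_k(s)\,Q_k'(s)\le8\delta(1+2\mathcal D).\tag{12}$$

**Step 3: counting near states.** Fix a pair $(t,j)$ in block $k$. It is near for those $s$ whose value $h_{kL}(s)$ lies in a certain interval of length $2\delta$. Split this interval in half. If $h_{kL}(s)$ lies in one half, then $m_k(s)$ is at least the $\pi_k^\theta$-mass of that half. The sum of $\pi_k^\theta(s)/m_k(s)$ over these $s$ is therefore at most $2$. Consequently
$$\sum_{k,s}\pi_k^\theta(s)\frac{\bar S_k(s)}{m_k(s)}\le2BS\le\frac n2.\tag{13}$$

Sum (10) with weights $\pi_k^\theta(s)$. Use (11) for the first term, and Cauchy–Schwarz with (12) and (13) for the second. This gives
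$$\mathcal D\le\frac{2\omega^2}\delta(1+2\mathcal D)+4a^2\Lambda L\sqrt{\frac{\delta(1+2\mathcal D)}n}\le\Big(0.02+\frac{40a^2\omega\Lambda L}{\sqrt n}\Big)(1+2\mathcal D).$$
Since $\omega\le15a\Lambda$, the last fraction is $O(c_2)$, and we choose $c_2$ to make it at most $0.03$. Then $\mathcal D<0.06$, a contradiction. Hence $T>BL\ge cn^{3/2}/(\varepsilon^3S\Lambda^2)$.

Together with (6) and Section 5.4, this proves Theorem 2. ∎

## Appendix A. Proof of Lemma 5

Let $L=\lceil n/\sqrt m\rceil$ and $\lambda=n/(8L\sqrt m)$, so that $Lq_i=(np_i+1)/(8\sqrt m)$. Split $\mathcal G$ into $\lceil m/R\rceil$ parts of size at most $R$, and give each part $J$ a round of $2L$ signed samples.

In the first half of the round, store the first signed sample whose symbol lies in $J$. If that symbol appears again in the second half, it *wins*. The output is then the product of the stored sign and the sign of the first reappearance, and all later samples are ignored. Otherwise, clear the memory and move to the next round. If no symbol wins, output a fair sign. The bounds on states and samples are immediate.

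Put $q_J=\sum_{i\in J}q_i$. Given that its round is reached, symbol $i$ wins with probability $\beta_i\beta_i'$, where
$$\beta_i=\frac{q_i}{q_J}\big(1-(1-q_J)^L\big),\qquad\beta_i'=1-(1-q_i)^L\ge\frac1{16\sqrt m}.$$
Given that $i$ wins, the output has mean $\rho_i^2$. In particular, the bias under $u$ is $0$.

Call $i$ *heavy* if $np_i\ge3$, so that $\rho_i^2\ge1/4$, and *light* otherwise. A light symbol has $Lq_i\le1/(2\sqrt m)$, so a light symbol wins with total probability at most $1/4$. If a heavy symbol wins with probability at least $1/4$, the bias is at least $1/16$ and we are done. Otherwise every round is reached with probability at least $1/2$, and it suffices to show that
$$\sum_{i\in J}\beta_i\beta_i'\rho_i^2\ge\frac1{256m}\sum_{i\in J}\rho_i^2.$$

If $Lq_J\le1$, then $\beta_i\ge Lq_i/2\ge1/(16\sqrt m)$, which gives the claim. If $Lq_J>1$, the light symbols account for at most half of $q_J$, because $|J|\le\sqrt m$. The $\beta_i$ of the heavy symbols then sum to at least $1/4$. The left side is thus at least $1/(256\sqrt m)\ge|J|/(256m)$. ∎

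## Appendix B. Proof of Lemma 8

The argument follows the Gaussian approach to vector balancing, as in Giannopoulos (1997). Šidák's inequality (1967) states that every centered Gaussian vector $(\xi_j)$ satisfies $\Pr(|\xi_j|\le t_j\text{ for all }j)\ge\prod_j\Pr(|\xi_j|\le t_j)$.

Let $z$ be a standard Gaussian vector in $V$. Each coordinate has variance at most $1$, so it lies in $[-1,1]$ with probability at least $2/3$. For each $x\in\mathcal W$, the bound $|\langle z,x\rangle|\le\sqrt\Lambda\|\Pi_Vx\|_2$ fails with probability at most $1/(2|\mathcal W|)$. All these constraints therefore hold together with probability at least $\frac12(2/3)^n\ge3^{-n}$.

The Chernoff bound for the chi-square distribution gives
$$\Pr\big(\|z\|_2^2\le c\dim V\big)\le(ec)^{n/8}<3^{-n}$$
for a small enough constant $c$. So some $z$ meets all the constraints and has $\|z\|_1\ge\|z\|_2^2\ge cn/4$. Take $C_1=12/c$ and $\theta=az$. Then $d_{\mathsf{TV}}(p^\theta,u)=\|\theta\|_1/(2n)>\varepsilon$. ∎

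## Appendix C. Proof of Lemma 9

Let $g$ be the indicator of a state at time $t_1$, and put $P=\mathbb E_0g\ge e^{-\Lambda}$. For $t<t_1$, smoothing gives $G_t(j)>0$. We can thus write $\nabla_tg(j)_i=G_t(j)(r_i-1)/n$, where $r_i\ge0$ and $\operatorname{avg}_ir_i=1$. Let $I_t(j)=\operatorname{avg}_i\varphi(r_i)$.

By convexity, the drift of $G_t\log G_t$ under $u$ is at least $G_tI_t$. Hence
$$\sum_t\mathbb E_0[G_tI_t]\le P\log(1/P)\le P\Lambda.$$
Split $\nabla_tg=\nabla_t'+\nabla_t''$, where $\nabla_t'$ keeps the coordinates with $r_i\le\tau$. By (1),
$$\|\nabla_t'\|_2\le G_t\sqrt{2\tau I_t/n},\qquad\|\nabla_t''\|_1\le4G_tI_t/\log\tau.$$
Cauchy–Schwarz gives $\sum_t\mathbb E_0[G_t\sqrt{I_t}]\le P\sqrt{L\Lambda}$. Since $L/n=16/\tau^2$, it follows that
$$\sum_t\mathbb E_0\|\nabla_t'\|_2\le P\sqrt{32\Lambda/\tau},\qquad\sum_t\mathbb E_0\|\nabla_t''\|_1\le4P\Lambda/\log\tau.\tag{14}$$
As $\tau\ge4$, this proves $\|\operatorname{Lin}g\|_2\le6\Lambda P$.

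Let $\mathcal W_0$ consist of the vectors $\nabla_tg(j)$ and $\nabla_t'(j)$, over all $t$, $t_1$, $j$ and all state indicators $g$. We have
$$|\langle\theta,\nabla_tg\rangle|\le a\sqrt\Lambda\|\nabla_t'\|_2+a\|\nabla_t''\|_1.$$
By (14) and $\log\tau\le\sqrt\tau$, the sum in (a) is at most $10a\Lambda P/\log\tau=\omega P/2$. This proves (a) for indicators. Linearity and the triangle inequality extend it to every $g$.

We prove (b) by induction on the length of the window. At earlier times we have $\mu_t^\theta\le2\mu_t^0$. For an indicator $g$, (8) then gives
$$|\mathbb E_\theta g-P|\le2\sum_t\mathbb E_0|\langle\theta,\nabla_tg(M_t)\rangle|.$$
By (a), this is at most $\omega P$. By the assumption on $\mathcal W_0$, Cauchy–Schwarz and (9), it is also at most $2a\sqrt{\Lambda LP/n}$. Finally, (c) follows from (a) and the first bound in (b). ∎
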